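\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\sg}{\sigma}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Ent}{\mathrm H}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
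\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The discontinuous regime of the noisy transformer]{The uniqueness threshold and the critical coupling of the noisy transformer model in the discontinuous regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mun and Rosenzweig showed that the noisy transformer on $\Sd$ has a discontinuous phase transition exactly when $\beta>\beta_*$, and that the uniform density is its only critical point up to half the critical coupling $K_c$. We identify the exact uniqueness threshold $K_u$ for every $\beta$ when $d=2$ or $d$ is odd, and for large $\beta$ in the remaining dimensions. It is the coupling $K_s$ at which the Kirkwood--Monroe iteration started from a Dirac mass stops converging to the uniform density. In every dimension, we prove that $K_c/2<K_u<K_c$ throughout the discontinuous regime and that $K_u/K_c\to1/2$ as $\beta\to\infty$, so the factor $1/2$ is optimal. Also in every dimension, we prove both asymptotic formulas for $K_c$ predicted by Mun and Rosenzweig, as $\beta\downarrow\beta_*$ and as $\beta\to\infty$, and we compute the tricritical constant. The main tool is a comparison principle for nonsymmetric states, obtained from positivity of spinor symbols and Harris' inequality.
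\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the mean-field description of transformers, normalized tokens are points of $\Sd$, and self-attention pulls a token $x$ toward a token $y$ with weight $e^{\beta x\cdot y}$ \cite{GLPR,Rig}. With unnormalized weights and Brownian noise, the token distribution follows the gradient flow of a free energy, whose critical points are the stationary states. This note concerns the coupling at which nonuniform stationary states first exist, and the coupling at which they first minimize the free energy.

Fix $d\ge2$ and $\beta>0$, and let $\sg$ be normalized surface measure. Integrals with no measure displayed are taken against $\sg$, and we identify a density $q$ with $q\sg$. For a probability measure $\mu$ and a coupling $K\ge0$, put
\[
 T\mu(x):=\int e^{\beta x\cdot y}\,d\mu(y),\qquad E(\mu):=\int T\mu\,d\mu,\qquad \lambda:=\frac{2K}\beta .
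\]
In the normalization of \cite{MR}, the free energy and the Kirkwood--Monroe map are
\begin{equation}\label{eq:F}
 \F_K(\mu):=\Ent(\mu\mid\sg)-\frac\lambda2\bigl(E(\mu)-E(\sg)\bigr),
 \qquad
 \Phi_K(\mu):=\frac{e^{\lambda T\mu}}{\int e^{\lambda T\mu}},
\end{equation}
where $\Ent$ is relative entropy. A \emph{critical point} is a fixed point of $\Phi_K$. We call it \emph{axial} if it is a function of $x\cdot e$ for some $e\in\Sd$.

The critical coupling $K_c$ is the supremum of the $K$ for which $\sg$ is the only minimizer of $\F_K$. The linear-stability threshold and the uniqueness threshold are
\[
 K_\#=\frac{\beta^{d/2}}{2^{d/2}\Gamma(d/2)I_{d/2}(\beta)},
 \qquad
 K_u:=\inf\{K:\ \F_K\text{ has a nonuniform critical point}\}.
\]
We shall compare $K_u$ with a threshold defined by a single sequence of functions of one variable. Fix a pole $e\in\Sd$ and set
\begin{equation}\label{eq:Ks}
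 \bar q_K:=\lim_{j\to\infty}\Phi_K^j(\delta_e),
 \qquad
 K_s:=\inf\{K:\ \bar q_K\ne1\}.
\end{equation}
The existence of the limit is part of the theorem below.

The general theory of continuous and discontinuous McKean--Vlasov transitions is developed in \cite{CP,CGPS}, and mountain-pass critical points in the discontinuous case are studied in \cite{GS}. For the noisy transformer, bifurcations from the uniform state were analyzed by Shalova and Schlichting \cite{SS} and, on the circle, by Balasubramanian, Banerjee and Rigollet \cite{BBR}. The closest work is that of Mun and Rosenzweig, first for $d=2$ \cite{MRcircle} and then for all $d$ \cite[Theorem~1.1]{MR}. Let $\beta_*=\beta_*^{(d)}$ solve $I_{d/2+1}(\beta_*)/I_{d/2}(\beta_*)=1/d$. They proved that the transition is continuous with $K_c=K_\#$ if $\beta\le\beta_*$, that it is discontinuous with $K_c<K_\#$ if $\beta>\beta_*$, and that there is no nonuniform critical point for $K\le K_c/2$. For $\beta>\beta_*$ their theorem locates neither $K_c$ nor $K_u$. They gave formal predictions for $K_c$ at both ends of this range and left the proofs open.

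We prove the following.

\begin{thm}[Main result]\label{thm:main}
Let $d\ge2$ and $\beta>0$. For every $K\ge0$, the sequence in \eqref{eq:Ks} converges uniformly to an axial critical point $\bar q_K$, and the following statements hold.
\begin{enumerate}[(1)]
\item Let $q$ be a critical point of $\F_K$. If $d=2$, or $d$ is odd, or $q$ is axial, then
\begin{equation}\label{eq:main-comparison}
 \max q\le\max\bar q_K .
\end{equation}
Thus, for $d=2$ and for odd $d$, the uniform density is the only critical point if and only if $\bar q_K=1$, and $K_u=K_s$ for every $\beta$. For even $d\ge4$, there is $\beta_0(d)$ such that $K_u=K_s$ for $\beta\ge\beta_0(d)$.
\item If $\beta\le\beta_*$, then $\bar q_K\ne1$ exactly when $K>K_s=K_\#$. If $\beta>\beta_*$, then $\bar q_K\ne1$ exactly when $K\ge K_s$, and
\begin{equation}\label{eq:main-order}
 \tfrac12K_c<K_u\le K_s<K_c .
\end{equation}
\item As $\beta\downarrow\beta_*$,
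\begin{equation}\label{eq:main-tri}
\begin{aligned}
 1-K_c/K_\#&=3\chi_d(\beta-\beta_*)^2+O\bigl((\beta-\beta_*)^3\bigr),\\
 1-K_s/K_\#&=4\chi_d(\beta-\beta_*)^2+O\bigl((\beta-\beta_*)^3\bigr),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:chi}
 \chi_d:=\frac{(d+4)(d+1)^2\bigl((d-1)\beta_*-d\bigr)^2}{8d^3(d+2)\beta_*^2\bigl(d+1-(d-1)\beta_*\bigr)}>0 .
\end{equation}
\item Let $\Theta:=\frac{d-1}2\log\frac\beta{2\pi}+\log|\Sd|$, where $|\Sd|$ is the surface area. As $\beta\to\infty$,
\begin{align}
 K_c&=\frac{\beta e^{-\beta}}2\Bigl[2\Theta+(d-1)\log(2\Theta)+o(1)\Bigr],\label{eq:main-Kc}\\
 K_u&=\frac{\beta e^{-\beta}}2\Bigl[\Theta+\frac{d+1}2(\log\Theta+1)+o(1)\Bigr].\label{eq:main-Ku}
\end{align}
In particular, $K_u/K_c\to1/2$.
\end{enumerate}
\end{thm}

\begin{remark}[The case left open]
We expect $K_u=K_s$ for all $d$ and $\beta$. For even $d\ge4$ and $\beta<\beta_0(d)$, we prove only that $K_s$ is the exact threshold for axial critical points. In that case we do not exclude nonaxial critical points with $K_c/2<K<K_s$. Parts (2)--(4) hold in every dimension.
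\end{remark}

The first line of \eqref{eq:main-tri} and formula \eqref{eq:main-Kc} are the two predictions of \cite[Section~1]{MR}. The constant left unspecified there is $c_{\mathrm{tri}}^{(d)}=3\chi_dK_\#(\beta_*)$; for reference, $\chi_2\approx0.0127$ and $\chi_3\approx0.0342$. Part (4) shows that the factor $1/2$ in \cite[Theorem~1.1(3)]{MR} cannot be replaced by a larger constant in any dimension. For $\beta\le\beta_*$ and $d=2$ or $d$ odd, parts (1) and (2) also give, for this kernel, the uniqueness conjectured in \cite[Remark~2.4]{MR}.

We have no closed form for $K_s$, but there is a finite test. By Proposition~\ref{prop:monotone} and Lemma~\ref{lem:gap}, for $0<K<K_\#$,
\[
 \bar q_K=1\quad\Longleftrightarrow\quad \Phi_K^j(\delta_e)(e)<K_\#/K\ \text{ for some }j\ge1 .
\]

The proof of \eqref{eq:main-comparison} has two steps. First, $\Phi_K$ is monotone in the Gegenbauer coefficients on the mixtures of the profiles $(1+x\cdot e)^N$. This is a covariance inequality in the spirit of Ginibre \cite{Gin}. Second, we split a nonsymmetric iterate into polynomial pieces and replace the piece of grade $N$ by a multiple of $(1+x\cdot e)^N$ with the same mass. This alignment commutes with $T$, and aligning before exponentiating gives the more concentrated result. The pieces must lie in suitable cones, which in odd dimension we build from coherent-state symbols on spinors. Such symbols are classical \cite{Sim}; see \cite{LS} for their use in concentration inequalities on $\mathbb S^2$, and \cite{DSS} for even-dimensional spheres. On the circle, the second step is replaced by the duplication argument of Messager, Miracle-Sol\'e and Pfister \cite{MMP}. The analogous question for Heisenberg models on trees, whether aligned boundary data are extremal, was raised by Pemantle and Steif \cite[Problem~4.1]{PS}. Parts (3) and (4) justify the Landau expansion and the localized ansatz suggested in \cite{MR}.

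Section~\ref{sec:maximal} constructs $\bar q_K$, and Section~\ref{sec:alignment} proves the comparison principle. Section~\ref{sec:tri} locates $K_s$ and treats $\beta\downarrow\beta_*$. Section~\ref{sec:large} treats $\beta\to\infty$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The maximal critical point}\label{sec:maximal}

We begin with zonal functions, meaning functions of $t=x\cdot e$, and find an order that $\Phi_K$ preserves. Throughout,
\[
 n:=d-1,\qquad \alpha:=\frac n2,\qquad s_y(x):=\frac{1+x\cdot y}2,\qquad s:=s_e .
\]
Under $\sg$, the variable $s$ has density proportional to $(s(1-s))^{\alpha-1}$.

Let $P_\ell=P_\ell^{(d)}$ be the Gegenbauer polynomials of $\Sd$, with $P_\ell(1)=1$. Recall that $|P_\ell|\le1$ on $[-1,1]$ and that $P_\ell'$ is a positive multiple of $P_{\ell-1}^{(d+2)}$. Let $D_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$. On that space, $-\Delta$ and $T$ act by the scalars
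\begin{equation}\label{eq:eigen}
 a_\ell=\ell(\ell+n-1),\qquad
 \Lambda_\ell=\Gamma(d/2)(2/\beta)^{d/2-1}I_{\ell+d/2-1}(\beta).
\end{equation}
The ratios $\Lambda_{\ell+1}/\Lambda_\ell$ lie in $(0,1)$, decrease in $\ell$, and increase strictly in $\beta$; see \cite[Section~4]{MR}. We write $r_\ell=\Lambda_\ell/\Lambda_1$ and note that $\lambda\Lambda_1=K/K_\#$.

For zonal probability measures, put $\wh\mu(\ell)=\int P_\ell\,d\mu$, and write $\mu\preceq\mu'$ if $\wh\mu(\ell)\le\wh{\mu'}(\ell)$ for all $\ell$. From $|\nabla s|^2=s(1-s)$ and $\Delta s=\alpha-ns$ we get
\begin{equation}\label{eq:lower}
 (a_N+\Delta)s^N=N(N-1+\alpha)s^{N-1},\qquad N\ge1 .
\end{equation}
Let $M_N=\int s^N$, $p_N=s^N/M_N$ and $\psi_\ell(N)=\wh{p_N}(\ell)$. Testing \eqref{eq:lower} against $1$ and $P_\ell$ gives $(a_N-a_\ell)\psi_\ell(N)=a_N\psi_\ell(N-1)$. By orthogonality, $\psi_\ell(N)=0$ for $N<\ell$ and $\psi_\ell(\ell)>0$. Hence
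\begin{equation}\label{eq:psi}
 \psi_\ell\text{ is nonnegative and nondecreasing, and }\psi_\ell(N)>0\text{ for }N\ge\ell .
\end{equation}

Let $\A$ be the set of probability densities $p=\sum_Nw_Ns^N$ with $w_N\ge0$ and $\sum_N w_N<\infty$. For $p\in\A$,
\begin{equation}\label{eq:peak}
 \max p=p(e)=\sum_\ell D_\ell\,\wh p(\ell).
\end{equation}
In particular, $\max p$ is monotone for $\preceq$ on $\A$.

\begin{lemma}\label{lem:zonal}
\leavevmode
\begin{enumerate}[(i)]
\item We have $Ts^N=\sum_{k=0}^N\tau_{Nk}s^k$ with $\tau_{Nk}\ge0$ and $\sum_k\tau_{Nk}\le e^\beta$.
\item If $p\in\A$, then $\Cov_p(P_\ell,P_j)\ge0$ for all $\ell,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We display the dimension as a superscript. By \eqref{eq:eigen}, $\Lambda_\ell^{(d)}=\frac\beta d\Lambda_{\ell-1}^{(d+2)}$. Hence $\partial_tT^{(d)}=\frac\beta dT^{(d+2)}\partial_t$ on polynomials in $t$. These operators have positive kernels, so every derivative of $Ts^N$ is nonnegative on $[-1,1]$. Expanding at $s=0$ and evaluating at $s=1$ gives (i).

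For (ii), suppose first that $p=p_N$. Under $p_N$, the variable $s$ has density proportional to $\varpi=s^{N+\alpha-1}(1-s)^{\alpha-1}$. As in \cite{APP}, we expand in the orthogonal polynomials $Q_k=\varpi^{-1}(-\partial_s)^k[\varpi\,(s(1-s))^k]$ of this weight. Integration by parts gives
\[
 \int_0^1P_\ell Q_k\varpi\,ds=\int_0^1(\partial_s^kP_\ell)\,s^N(s(1-s))^{\alpha+k-1}\,ds\ge0,
\]
by \eqref{eq:psi} in dimension $d+2k$. Parseval's identity then writes $\Cov_{p_N}(P_\ell,P_j)$ as a sum of nonnegative terms over $k\ge1$.

A general $p\in\A$ equals $\mathbb E\,p_N$ for some random $N$, and
\[
 \Cov_p(P_\ell,P_j)=\mathbb E\Cov_{p_N}(P_\ell,P_j)+\Cov\bigl(\psi_\ell(N),\psi_j(N)\bigr).
\]
The last term is nonnegative because both functions are nondecreasing.
\end{proof}

\begin{prop}[Monotone iteration]\label{prop:monotone}
The map $\Phi_K$ sends $\A\cup\{\delta_e\}$ into $\A$. If $p\preceq p'$ belong to $\A\cup\{\delta_e\}$ and $K\le K'$, then $\Phi_K(p)\preceq\Phi_{K'}(p')$. The sequence $\Phi_K^j(\delta_e)$ is nonincreasing for $\preceq$ and converges uniformly to a critical point $\bar q_K\in\A$, which is nondecreasing in $K$. If $\bar q_K\ne1$, then $\wh{\bar q_K}(\ell)>0$ for all $\ell$.
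\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:zonal}(i) and $T\delta_e=e^{-\beta}e^{2\beta s}$. For the second, let $u_0=\lambda Tp$ and $u_1=\lambda'Tp'$. Then $u_1-u_0=\sum_jc_jP_j$ with summable $c_j\ge0$. For $\theta\in[0,1]$, the density $q_\theta\propto e^{(1-\theta)u_0+\theta u_1}$ lies in $\A$. Therefore
\[
 \partial_\theta\wh{q_\theta}(\ell)=\sum_jc_j\Cov_{q_\theta}(P_\ell,P_j)\ge0 .
\]

Since $\Phi_K(\delta_e)\preceq\delta_e$, the iterates are nonincreasing and so converge weakly. The map $\Phi_K$ is continuous from the weak to the uniform topology. Hence the convergence is uniform and the limit is a fixed point. Monotonicity in $K$ passes to the limit.

For zonal $\mu$, the series $T\mu=\sum_\ell\Lambda_\ell D_\ell\wh\mu(\ell)P_\ell(t)$ converges locally uniformly in $t\in\mathbb C$, and uniformly in $\mu$, because $\Lambda_\ell$ decays factorially. So $T\bar q_K$ is entire with nonnegative Taylor coefficients in $s$, and $\bar q_K\in\A$. If $\bar q_K\ne1$, it is the exponential of a nonconstant series and has infinitely many nonzero Taylor coefficients. The last assertion now follows from \eqref{eq:psi}.
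\end{proof}

\section{The alignment mechanism}\label{sec:alignment}

We now compare general iterates with those of $\delta_e$. We first isolate the algebraic properties that the comparison needs, and then construct cones having them.

Let $\V_N$ be the space of polynomials of degree at most $N$ on $\Sd$. For $f\in\V_N$, define
\[
 |f|_N:=\frac1{M_N}\int f,\qquad
 \D_Nf:=\frac{(a_N+\Delta)f}{N(N-1+\alpha)}\in\V_{N-1}\quad(N\ge1).
\]
Thus $|s_y^N|_N=1$ and $\D_Ns_y^N=s_y^{N-1}$. By \eqref{eq:psi} and the Funk--Hecke formula, the functions $s_y^N$ span $\V_N$. Checking on these functions gives
\begin{equation}\label{eq:TD}
 |\D_Nf|_{N-1}=|f|_N,\qquad
 Tf=\sum_{k=0}^N\tau_{Nk}\,\D_{k+1}\cdots\D_Nf,\qquad f\in\V_N .
\end{equation}
Since $a_{N+M}=a_N+a_M+2NM$, we also have the product rule
\begin{equation}\label{eq:leibniz}
 (a_{N+M}+\Delta)(fg)=g(a_N+\Delta)f+f(a_M+\Delta)g+2(\nabla f\cdot\nabla g+NMfg).
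\end{equation}

\begin{mydef}[Admissible cones]\label{def:admissible}
A sequence of convex cones $\Cc_N\subset\V_N$ of nonnegative functions, with $\Cc_0=[0,\infty)$, is \emph{admissible} if, for all $N,M\ge1$, $f\in\Cc_N$ and $g\in\Cc_M$,
\begin{enumerate}[(a)]
\item $fg\in\Cc_{N+M}$;
\item $\D_Nf\in\Cc_{N-1}$;
\item $f^2+N^{-2}|\nabla f|^2\le f\,\D_Nf$ on $\Sd$.
\end{enumerate}
\end{mydef}

These conditions pass to closures, so we may take the cones to be closed.

\begin{lemma}[Submultiplicativity]\label{lem:submult}
For admissible cones, $f\in\Cc_N$ and $g\in\Cc_M$, we have
\[
 \max f\le|f|_N,\qquad |fg|_{N+M}\le|f|_N|g|_M .
\]
\end{lemma}

\begin{proof}
By (b) and (c), $f\le\D_Nf$. Iterating gives $f\le\D_1\cdots\D_Nf=|f|_N$.

The second bound is an equality if $N=0$ or $M=0$. Otherwise, Cauchy--Schwarz and (c) give
\[
 2(\nabla f\cdot\nabla g+NMfg)\le2NM\sqrt{f\,\D_Nf\;g\,\D_Mg}\le NM(g\,\D_Nf+f\,\D_Mg).
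\]
Inserting this in \eqref{eq:leibniz}, we obtain
\[
 \D_{N+M}(fg)\le\frac N{N+M}\,g\,\D_Nf+\frac M{N+M}\,f\,\D_Mg .
\]
Integrate, and use \eqref{eq:TD}, (b) and induction on $N+M$.
\end{proof}

\begin{prop}[Alignment]\label{prop:alignment}
Let $(\Cc_N)$ be admissible, and let $\mu$ be a probability measure such that $\int s_y^N\,d\mu(y)\in\Cc_N$ for all $N$. Then $\max\Phi_K^j(\mu)\le\max\Phi_K^j(\delta_e)$ for all $j\ge1$.
\end{prop}

\begin{proof}
Call $f=\sum_Nf_N$ a \emph{graded expansion} if $f_N\in\Cc_N$ and $\sum_N|f_N|_N<\infty$. Its \emph{alignment} is $f^\sharp:=\sum_N|f_N|_Ns^N$. We have $\int f^\sharp=\int f$, and $\max f\le f^\sharp(e)$ by Lemma~\ref{lem:submult}. By \eqref{eq:TD} and Lemma~\ref{lem:zonal}(i), $Tf$ has a graded expansion with
\begin{equation}\label{eq:Tsharp}
 (Tf)^\sharp=T(f^\sharp).
\end{equation}

We claim that if $u=\sum_ku_k$ is a graded expansion, then $q=e^u/\int e^u$ has a graded expansion with
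\begin{equation}\label{eq:expsharp}
 q^\sharp\preceq p:=\frac{e^{u^\sharp}}{\int e^{u^\sharp}} .
\end{equation}
Put $c_k=|u_k|_k$ and discard the indices with $c_k=0$. For a finitely supported sequence $\nu=(\nu_k)$ of nonnegative integers, let
\[
 N(\nu)=\sum_kk\nu_k,\qquad
 g_\nu=\prod_k(u_k/c_k)^{\nu_k}\in\Cc_{N(\nu)},\qquad
 \theta(\nu)=|g_\nu|_{N(\nu)} .
\]
By Lemma~\ref{lem:submult}, $\theta$ takes values in $[0,1]$ and is nonincreasing in each $\nu_k$. Grouping the terms of $e^u=\sum_\nu(c^\nu/\nu!)g_\nu$ according to $N(\nu)$ gives a graded expansion of $q$. For the probability law $\mathbb P(\nu)\propto(c^\nu/\nu!)M_{N(\nu)}$, we have
\[
 \wh p(\ell)=\mathbb E\,\psi_\ell(N),\qquad
 \wh{q^\sharp}(\ell)=\frac{\mathbb E[\theta\,\psi_\ell(N)]}{\mathbb E\,\theta}.
\]

One can sample $\nu$ by drawing $x$ with density $p$ and then drawing independent Poisson variables $\nu_k$ with means $c_ks(x)^k$. Harris' inequality \cite{Har} says that bounded nondecreasing functions of independent variables are nonnegatively correlated. So $\theta$ and $\psi_\ell(N)$ have nonpositive covariance given $s$. Their conditional means are respectively nonincreasing and nondecreasing in $s$, so these also have nonpositive covariance. Hence $\Cov(\theta,\psi_\ell(N))\le0$, which is \eqref{eq:expsharp}.

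Now let $q_j=\Phi_K^j(\mu)$. By hypothesis,
\[
 T\mu=e^{-\beta}\sum_N\frac{(2\beta)^N}{N!}\int s_y^N\,d\mu(y)
\]
is a graded expansion, and its alignment is $T\delta_e$. So $q_1^\sharp\preceq\Phi_K(\delta_e)$ by \eqref{eq:expsharp}. Each $q_j^\sharp$ lies in $\A$. Induction with \eqref{eq:Tsharp}, \eqref{eq:expsharp} and Proposition~\ref{prop:monotone} gives
\[
 q_{j+1}^\sharp\preceq\Phi_K(q_j^\sharp)\preceq\Phi_K^{j+1}(\delta_e).
\]
The result follows from $\max q_j\le q_j^\sharp(e)$ and \eqref{eq:peak}.
\end{proof}

To apply the proposition to every $\mu$, we need admissible cones containing all mixtures of the $s_y^N$. In odd dimension we take symbols of positive operators. Then multiplication becomes a tensor product and $\D_N$ becomes a partial trace.

\begin{lemma}[Spinor cones]\label{lem:spinor}
If $d$ is odd, there are admissible cones such that $\int s_y^N\,d\mu(y)\in\Cc_N$ for every $N$ and every probability measure $\mu$.
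\end{lemma}

\begin{proof}
Let $S$ be the spin representation of $G=\mathrm{Spin}(d)$. It carries Hermitian Clifford matrices $\gamma(x)=\sum_ix_i\gamma_i$ with $\gamma(x)^2=|x|^2$ and $g\gamma(x)g^{-1}=\gamma(gx)$. Because $d$ is odd, the stabilizer $G_e$ contains a maximal torus of $G$. Let $z_0$ be a unit highest-weight vector for this torus. The matrix $\gamma(e)$ commutes with $G_e$, so $\gamma(e)z_0=\pm z_0$. Replacing $\gamma$ by $-\gamma$ if necessary, we take the plus sign.

Put $Z=Gz_0$ and $\pi(z)=(\ip z{\gamma_iz})_{i=1}^d$. Anticommutation gives $\pi(z_0)=e$, so $\pi(gz_0)=ge$. Each fiber $Z_y=\pi^{-1}(y)\cap Z$ is therefore a single $G_y$-orbit, and $\gamma(y)w=w$ for $w\in Z_y$. Define $\Cc_N$ to be the set of $f\in\V_N$ for which there is an operator $A\ge0$ on $S^{\otimes N}$ with
\[
 f(\pi(z))=\ip{z^{\otimes N}}{Az^{\otimes N}}\qquad\text{for all }z\in Z .
\]
We call the right-hand side the symbol of $A$. Tensor products give property (a).

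\emph{Step 1: an operator with symbol $s_y^N$.} Let $B_y^N=\int_{Z_y}(ww^*)^{\otimes N}\,dw$, where $dw$ is the invariant probability measure. Write $x=y\cos\vartheta+v\sin\vartheta$ with $v$ a unit vector orthogonal to $y$. The element $\cos\frac\vartheta2+\sin\frac\vartheta2\,\gamma(v)\gamma(y)$ of $G$ takes $y$ to $x$. So every $z\in Z_x$ has the form
\[
 z=\cos\tfrac\vartheta2\,w'+\sin\tfrac\vartheta2\,\gamma(v)w',\qquad w'\in Z_y .
\]
The second term lies in the $(-1)$-eigenspace of $\gamma(y)$ and is thus orthogonal to $Z_y$. Since $\cos^2\frac\vartheta2=s_y(x)$,
\begin{equation}\label{eq:symbol}
 \ip{z^{\otimes N}}{B_y^Nz^{\otimes N}}=\kappa_N\,s_y(x)^N,\qquad
 \kappa_N:=\int_{Z_y}|\ip{w'}w|^{2N}\,dw>0 .
\end{equation}
By invariance, $\kappa_N$ depends on neither $w'$ nor $y$. In particular, $\Cc_N$ contains every mixture of the $s_y^N$.

\emph{Step 2: a characterization of $\Cc_N$.} Write $f\in\V_N$ as $f=\int s_y^N\,d\eta(y)$ with $\eta$ a signed measure, and put $B_\eta^N=\int B_y^N\,d\eta(y)$. We claim that
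\begin{equation}\label{eq:char}
 f\in\Cc_N\quad\Longleftrightarrow\quad B_\eta^N\ge0 .
\end{equation}
The implication from right to left follows from \eqref{eq:symbol}. For the converse, let $V$ be the span of the vectors $z^{\otimes N}$, $z\in Z$. The operator $B_\eta^N$ is supported on $V$, and it has the same symbol as the compression of $\kappa_NA$ to $V$. It therefore suffices to know that an operator on $V$ is determined by its symbol.

This fact is standard, and we recall the proof. Let $\zeta=z_0^{\otimes N}$. The complex span $U$ of the $G$-orbit of $\zeta\otimes\bar\zeta$ in $V\otimes\bar V$ is invariant under the complexified Lie algebra. The lowering operators generate $V$ from the highest-weight vector $\zeta$, and they annihilate $\bar\zeta$. Hence $U\supset V\otimes\bar\zeta$. Applying $G$ gives $U=V\otimes\bar V$, as required.

\emph{Step 3: properties (b) and (c).} Let $f\in\Cc_N$. We have $\D_Nf=\int s_y^{N-1}\,d\eta$, and $B_\eta^{N-1}$ is a partial trace of $B_\eta^N\ge0$. So \eqref{eq:char} gives (b).

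Fix $x$, and set $\omega=\D_Nf(x)$ and $b=\int y\,s_y(x)^{N-1}\,d\eta(y)$. The projection $\Pi_x=\frac12(1+\gamma(x))$ satisfies $\ip w{\Pi_xw}=s_y(x)$ for $w\in Z_y$. Hence, for every $x'\in\Sd$,
\[
 0\le\Tr\bigl[B_\eta^N\bigl(\Pi_{x'}\otimes\Pi_x^{\otimes(N-1)}\bigr)\bigr]=\tfrac12(\omega+b\cdot x').
\]
Thus $|b|\le\omega$. At the point $x$ we have $f=\frac12(\omega+b\cdot x)$ and $\nabla f=\frac N2(b-(b\cdot x)x)$. Therefore
\[
 f^2+N^{-2}|\nabla f|^2=\tfrac14\bigl(\omega^2+2\omega\,b\cdot x+|b|^2\bigr)\le\omega f .\qedhere
\]
\end{proof}

For zonal data there is an elementary choice that does not depend on parity.

\begin{lemma}[Zonal cones]\label{lem:axial}
For $d\ge3$, the cones $\Cc_N$ generated by the monomials $s^i(1-s)^j$ with $i+j=N$ are admissible. They contain $\int s_y^N\,d\mu(y)$ for every zonal probability measure $\mu$.
\end{lemma}

\begin{proof}
Property (a) is clear. For $f=s^i(1-s)^j$, formulas \eqref{eq:lower} and \eqref{eq:leibniz} and a direct computation give
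\[
 (a_N+\Delta)f=f\Bigl(\frac{i(i-1+\alpha)}s+\frac{j(j-1+\alpha)}{1-s}\Bigr),\qquad
 N^2f^2+|\nabla f|^2=f^2\Bigl(\frac{i^2}s+\frac{j^2}{1-s}\Bigr).
\]
The first identity gives (b). Since $\alpha\ge1$, we have $(i-1+\alpha)/(N-1+\alpha)\ge i/N$, and likewise for $j$. So the generators satisfy (c), and by Cauchy--Schwarz so do their sums.

Write $x=e\cos\vartheta+v\sin\vartheta$ and $y=e\cos\vartheta'+v'\sin\vartheta'$, with unit vectors $v,v'\in e^\perp\simeq\mathbb R^n$. Then
\[
 s_y(x)=|av+bv'|^2,\qquad a^2=s(x)s(y),\qquad b^2=(1-s(x))(1-s(y)),
\]
where $a,b\ge0$. For $k\le N$, the $k$-th Euclidean Laplacian of $|X|^{2N}$ is a positive multiple of $|X|^{2(N-k)}$. By Pizzetti's formula for spherical means, the average of $|av+bv'|^{2N}$ over $v'$ is therefore a positive combination of the $a^{2(N-k)}b^{2k}$. This proves the last assertion.
\end{proof}

\begin{thm}[Comparison principle]\label{thm:comparison}
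Let $q$ be a critical point of $\F_K$. If $d=2$, or $d$ is odd, or $q$ is axial, then $\max q\le\max\bar q_K$. In particular, $q=1$ if $\bar q_K=1$.
\end{thm}

\begin{proof}
For $d\ge3$, apply Proposition~\ref{prop:alignment} to $\mu=q$ and let $j\to\infty$. The cones are given by Lemma~\ref{lem:spinor}, or by Lemma~\ref{lem:axial} after rotating the axis of $q$ to $e$.

For $d=2$ we use the argument of \cite{MMP}. Measure angles from $e$, and let $p$ be a zonal probability measure such that
\begin{equation}\label{eq:circle}
 \Bigl|\int e^{i\ell\vartheta}q\Bigr|\le\wh p(\ell)\qquad\text{for all }\ell\ge0 .
\end{equation}
Every point of the unit disk is an average of two points of the unit circle. Hence $Tp(\vartheta)+Tq(\vartheta')$ is a summable nonnegative combination of functions $\cos\ell\vartheta+\cos(\ell\vartheta'-\varphi)$. Under the measure-preserving substitution $\vartheta=\xi-\eta$, $\vartheta'=\xi+\eta$, such a function becomes $2\cos(\ell\xi-\frac\varphi2)\cos(\ell\eta-\frac\varphi2)$. So any product of them integrates to a square. Expanding the exponential, we obtain
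\[
 \iint\bigl(\cos\ell\vartheta+\cos(\ell\vartheta'-\varphi)\bigr)e^{\lambda Tp(\vartheta)+\lambda Tq(\vartheta')}\,d\vartheta\,d\vartheta'\ge0
\]
for all $\ell$ and $\varphi$. This says that \eqref{eq:circle} holds with $\Phi_K(p)$ in place of $p$. It holds for $p=\delta_e$, hence for $p=\bar q_K$, and \eqref{eq:peak} concludes the proof.
\end{proof}

\section{\texorpdfstring{The threshold $K_s$}{The threshold Ks} and the tricritical regime}\label{sec:tri}

By Theorem~\ref{thm:comparison}, $\bar q_K\ne1$ exactly when a nonuniform axial critical point exists. We use this to place $K_s$ among the other thresholds, and then expand near $\beta_*$.

Three standard facts will be used. First, by the Arzel\`a--Ascoli theorem, the critical points with $(K,\beta)$ in a compact subset of $[0,\infty)\times(0,\infty)$ form a compact subset of $C(\Sd)$.

Second, a local minimizer $\mu$ of $\F_K$, among all probability measures or among zonal ones, is a critical point. Indeed, convexity of $E$ gives $\F_K(\nu)\le\Ent(\nu\mid\Phi_K(\mu))+C$, with equality at $\nu=\mu$. Unless $\mu=\Phi_K(\mu)$, the right-hand side decreases strictly along the segment from $\mu$ to $\Phi_K(\mu)$.

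Third, symmetric decreasing rearrangement about $e$ preserves entropy and does not decrease $E$, since the kernel is increasing in $x\cdot y$ \cite{BT}. Hence there is a nonuniform zonal minimizer whenever $K>K_c$.

\begin{lemma}\label{lem:gap}
A nonuniform critical point $q$ of $\F_K$ satisfies $\max q\ge K_\#/K$.
\end{lemma}

\begin{proof}
The function $u=\lambda Tq$ is nonconstant, and $\nabla q=q\nabla u$. Since $0<\Lambda_\ell\le\Lambda_1$ for $\ell\ge1$,
\[
 \int q|\nabla u|^2=\int\nabla q\cdot\nabla u\ge\frac1{\lambda\Lambda_1}\int|\nabla u|^2 .\qedhere
\]
\end{proof}

Thus a limit of nonuniform critical points is nonuniform whenever the limiting coupling is below $K_\#$. Letting $K\downarrow K_c$, we see in particular that
\begin{equation}\label{eq:coexist}
 \text{for }\beta>\beta_*,\text{ there is a nonuniform zonal minimizer }q_c\text{ of }\F_{K_c},\text{ and }\F_{K_c}(q_c)=0 .
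\end{equation}

The next identity is of Kazdan--Warner type \cite{KW}. It involves the Beckner weights $b_\ell=\Gamma(\ell)\Gamma(d)/\Gamma(\ell+d-1)$ used in \cite{MR}.

\begin{lemma}\label{lem:KW}
Let $q$ be a zonal critical point. With $m_\ell=\wh q(\ell)$ and $c_\ell=\lambda\Lambda_\ell/b_\ell$,
\begin{equation}\label{eq:KW}
 (1-c_1)m_1=\sum_{\ell\ge1}(c_{\ell+1}-c_\ell)m_\ell m_{\ell+1} .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\lambda Tq=\sum_\ell\lambda\Lambda_\ell D_\ell m_\ell P_\ell$. Then $nm_1=\int\nabla t\cdot\nabla q=\int q\,(1-t^2)u'$. The Gegenbauer identity $D_\ell(1-t^2)P_\ell'=nb_\ell^{-1}(P_{\ell-1}-P_{\ell+1})$ turns this into $m_1=\sum_{\ell\ge1}c_\ell m_\ell(m_{\ell-1}-m_{\ell+1})$. Shifting the index gives \eqref{eq:KW}.
\end{proof}

\begin{prop}\label{prop:location}
Theorem~\ref{thm:main}(2) holds.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:monotone} and Theorem~\ref{thm:comparison}, the set $\{K:\bar q_K\ne1\}$ is a half-line containing $(K_c,\infty)$.

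Let $\beta\le\beta_*$ and $K=K_\#=K_c$, so that $c_1=1$. The ratio
\[
 \frac{c_{\ell+1}}{c_\ell}=\frac{\ell+n}\ell\,\frac{\Lambda_{\ell+1}}{\Lambda_\ell}
\]
is strictly decreasing in $\ell$ and equals $dr_2\le1$ at $\ell=1$. If $\bar q_K\ne1$, all its coefficients $m_\ell$ are positive. Then the right-hand side of \eqref{eq:KW} is negative, while the left-hand side vanishes. So $\bar q_{K_\#}=1$.

Let $\beta>\beta_*$. Since $K_c<K_\#$, the nonuniform critical points of $\F_{K_c}$ form a compact set, and $E>E(\sg)$ on it. Choose $E_0$ strictly between $E(\sg)$ and the minimum of $E$ on that set. The weakly compact set $\{E=E_0\}$ contains no minimizer of $\F_{K_c}$. By lower semicontinuity, $\F_{K_c}$ has a positive lower bound there. On the other hand, $\F_{K_c}(q_c)=0$ and $E(q_c)>E_0$.

So, for $K$ slightly below $K_c$, the minimum of $\F_K$ over zonal measures with $E\ge E_0$ is attained at a point with $E>E_0$. That point is a nonuniform zonal critical point. Hence $K_u\le K_s<K_c$.

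By Lemma~\ref{lem:gap} and compactness, there is a nonuniform zonal critical point at $K_s$ and a nonuniform critical point at $K_u$. The first gives $\bar q_{K_s}\ne1$. The second gives $K_u>K_c/2$, by \cite[Theorem~1.1(3)]{MR}.
\end{proof}

Identity \eqref{eq:KW} also yields the sixth-order Landau coefficient from a third-order expansion of the density.

\begin{prop}[Tricritical expansion]\label{prop:tri}
Theorem~\ref{thm:main}(3) holds.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one curve.} By Proposition~\ref{prop:location} and compactness, all zonal critical points with $K\le K_\#$ tend uniformly to $1$ as $\beta\downarrow\beta_*$. For the nonuniform ones, Lemma~\ref{lem:gap} then gives $K/K_\#\to1$. So it suffices to work near $(q,K,\beta)=(1,K_\#,\beta_*)$, in the space of continuous zonal functions.

Write $q=1+dmt+v$ with $\wh v(0)=\wh v(1)=0$. The operator $I-\lambda T$ is invertible on such $v$. By the implicit function theorem, the part of $q=\Phi_K(q)$ in degrees at least two determines $v$ analytically in $(m,K,\beta)$. The remaining scalar equation is odd in $m$, by the symmetry $t\mapsto-t$, and reads $m(K/K_\#-1+O(m^2))=0$. Hence the nearby nonuniform solutions form an analytic curve $q_m$, on which
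\[
 1-K/K_\#=\kappa(\xi),\qquad \xi=m^2 .
\]
Here $\kappa$ is analytic in $(\xi,\beta)$ and $\kappa(0)=0$.

\emph{Step 2: expansion of $\kappa$.} By induction, the coefficient of $m^j$ in $q_m$ is a polynomial in $t$ of degree at most $j$, with the parity of $j$. Let $g_j$ be its coefficient of $t^j$, so that $g_1=d$. Keeping only the terms $(mt)^j$ in the equation gives the formal identity
\[
 1+\sum_{j\ge1}g_jz^j=\exp\Bigl(\sum_{j\ge1}r_jg_jz^j\Bigr).
\]
At $\beta_*$, where $r_2=1/d$, this yields $g_2=\frac{d^3}{2n}$ and $g_3=\frac{d^3(d+2)}{6n(1-r_3)}$.

Put $\delta=dr_2-1>0$, which is comparable to $\beta-\beta_*$ by \eqref{eq:deltaprime} below. Since $\int t^\ell P_\ell=\ell!/(d(d+2)\cdots(d+2\ell-2))$, we get $m_\ell=m^\ell(A_\ell+O(\delta+\xi))$ for $\ell=2,3$, where
\[
 A_2=\frac{d^2}{n(d+2)},\qquad A_3=\frac{d^2}{n(d+4)(1-r_3)} .
\]
Here and below, $r_3$ is evaluated at $\beta_*$. Moreover, $m_\ell=O(m^4)$ uniformly in $\ell\ge4$. Dividing \eqref{eq:KW} by $c_1m$, we obtain
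\begin{equation}\label{eq:kappa}
 \kappa(\xi)=\delta A_2\xi-B\xi^2+O\bigl(\xi(\delta+\xi)^2\bigr),\qquad B:=(1-r_3/b_3)A_2A_3 .
\end{equation}
The constant $B$ is positive because $c_3<c_2=c_1$ at $\beta_*$.

\emph{Step 3: the two thresholds.} For small $\xi>0$, the condition $\kappa(\xi)\ge0$ forces $\xi=O(\delta)$. Maximizing \eqref{eq:kappa} gives
\[
 1-K_s/K_\#=\frac{A_2^2}{4B}\delta^2+O(\delta^3).
\]

Let $\mathcal E(\xi)=E(q_m)-E(\sg)=d\Lambda_1\xi+O(\xi^2)$, an analytic function of $\xi$. Since $q_m$ is critical, the derivative of the free energy along the curve is $K_\#\kappa'\mathcal E/\beta$. Integrating by parts and using $K_\#\Lambda_1=\beta/2$, we find
\[
 \F_K(q_m)=\frac{K_\#}\beta\int_0^\xi\bigl(\kappa(\xi)-\kappa(\xi')\bigr)\mathcal E'(\xi')\,d\xi'
 =\frac{d}2\,\xi^2\Bigl(\frac{\delta A_2}2-\frac{2B\xi}3+O\bigl((\delta+\xi)^2\bigr)\Bigr).
\]
This vanishes at the point $q_c$ of \eqref{eq:coexist}. So there $\xi=3\delta A_2/(4B)+O(\delta^2)$, and
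\[
 1-K_c/K_\#=\frac{3A_2^2}{16B}\delta^2+O(\delta^3).
\]

\emph{Step 4: the constant.} The Bessel recurrences give $1-r_3=(d+2)r_2/\beta$ and $r_2'=1-(d+1)r_2/\beta-r_2^2$. Since $b_3=2/(d(d+1))$, at $\beta_*$ we have
\begin{equation}\label{eq:deltaprime}
 \frac{A_2^2}B=\frac{2(d+4)}{d(d+2)(d+1-n\beta_*)},\qquad
 \delta'(\beta_*)=\frac{(d+1)(n\beta_*-d)}{d\beta_*} .
\end{equation}
The derivative is positive because $\beta_*>1+2/d\ge d/n$ \cite[Lemma~4.3]{MR}. Finally, $\delta'(\beta_*)^2A_2^2/(16B)$ is the constant $\chi_d$ of \eqref{eq:chi}.
\end{proof}

\section{\texorpdfstring{The large-$\beta$ regime}{The large-beta regime}}\label{sec:large}

For large $\beta$, the relevant states consist of one narrow cluster on a flat background. We derive this from a pointwise bound on the potential that assumes no symmetry. Throughout the section, $d$ is fixed and $\beta\to\infty$. Put
\[
 g(x,y)=e^{\beta(x\cdot y-1)},\qquad L=\lambda e^\beta=\frac{2Ke^\beta}\beta,
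\]
and let $L_c,L_u,L_s$ correspond to $K_c,K_u,K_s$. The kernel $g$ is positive definite, with $g(x,x)=1$.

Given a probability measure $\mu$, let $v=\int g(\cdot,y)\,d\mu(y)$, and let $x_0$ be a maximum point of $v$. We use the notation
\[
 g_0=g(\cdot,x_0),\qquad h=1-g_0,\qquad \ep=\int h\,d\mu=1-v(x_0),\qquad u=Lv,\qquad U=L(1-\ep).
\]
Thus $\Phi_K(\mu)\propto e^u$ and $U=\max u$.

Laplace's method gives $\int g_0^j=e^{-\Theta}j^{-\alpha}(1+O(1/(j\beta)))$, uniformly in $j\ge1$. Summing against the Poisson weights $A^j/j!$, we get, as $A,\beta\to\infty$,
\begin{equation}\label{eq:laplace}
 \int(e^{Ag_0}-1)=(1+o(1))\frac{e^{A-\Theta}}{A^\alpha},\qquad
 \int h\,(e^{Ag_0}-1)=(\alpha+o(1))\frac{e^{A-\Theta}}{A^{\alpha+1}} .
\end{equation}
If $\mu=q$ is a nonuniform critical point, then $e^U\ge\max q\ge1/(\lambda\Lambda_0)$ by Lemma~\ref{lem:gap}. Since $\lambda\Lambda_0=L\int g_0$,
\begin{equation}\label{eq:crude}
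 U\ge\Theta-\log L-o(1).
\end{equation}

\begin{lemma}[Shape of the potential]\label{lem:shape}
For $\beta\ge1$ and every probability measure $\mu$,
\[
 (1-\ep)g_0\le v\le1-\ep-(1-8\ep^{1/4})h\qquad\text{on }\Sd .
\]
\end{lemma}

\begin{proof}
Let $\bar y$ be the barycenter of the probability measure proportional to $g_0\mu$. Since $\nabla v(x_0)=0$, we have $\bar y=cx_0$ with $c\le1$. Jensen's inequality gives $v(x)/v(x_0)\ge e^{\beta(x-x_0)\cdot\bar y}\ge g_0(x)$.

For the upper bound, we may assume that $\eta:=\ep^{1/4}<1/8$. Positive definiteness gives $|g(x,y)-g(x,x_0)|\le\sqrt{2h(y)}$. Hence $v\le1-h+\sqrt{2\ep}$, which proves the bound where $h\ge\eta$.

Along a unit-speed geodesic $x(r)$, with $z=\beta(1-x\cdot y)=-\log g$, we have
\[
 \partial_r^2g=g\bigl(\beta^2(\dot x\cdot y)^2-\beta x\cdot y\bigr)\le\beta g(3z-1)\le\beta(3-4g),
\]
because $ze^{-z}\le1-e^{-z}$. On the cap $\{h\le\eta\}$, the lower bound gives $v\ge1-2\eta$, so $\partial_r^2v\le-\beta(1-8\eta)$. Integrate twice along geodesics from $x_0$, and use $h\le\beta r^2/2$.
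\end{proof}

\begin{prop}[The critical coupling]\label{prop:Kc}
We have $L_c=2\Theta+n\log(2\Theta)+o(1)$.
\end{prop}

\begin{proof}
Write $J(\mu)=\iint g\,d\mu\,d\mu$. By Cauchy--Schwarz, $J(\mu)\ge(\int g(x,\cdot)\,d\mu)^2$ for every $x$.

Fix $\delta>0$, let $L=2\Theta+n\log(2\Theta)+\delta$, and take $q\propto e^{Lg(e,\cdot)}$. With $a=\int g(e,\cdot)q$, we have $J(q)\ge2a-1$ and $\Ent(q\mid\sg)=La-\log\int e^{Lg(e,\cdot)}$. Since $LJ(\sg)\to0$, \eqref{eq:laplace} gives
\[
 \F_K(q)\le\Theta+\alpha\log L-\frac L2+o(1)=-\frac\delta2+o(1).
\]
This proves the upper bound.

For the lower bound, take $L=L_c$ and $\mu=q_c$, so that $\Ent(\mu\mid\sg)\le LJ/2$. The upper bound and \eqref{eq:crude} give $1-\ep\ge1/3$, hence $J\ge1/9$. We use the variational inequality $\Ent(\mu\mid\sg)\ge\int\phi\,d\mu-\log\int e^\phi$ twice.

First take $\phi=\Theta v/(1-\ep)$. By convexity, $e^\phi\le1+e^\Theta v/(1-\ep)$, so $\int e^\phi\le4+o(1)$. It follows that $\Theta/(1-\ep)\le L/2+18$. Therefore
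\[
 L=2\Theta+O(\log\Theta),\qquad \ep=O(\Theta^{-1}\log\Theta),\qquad L\ep^{5/4}\to0 .
\]
Next take $\phi=Lg_0$. By \eqref{eq:laplace}, $\Ent(\mu\mid\sg)\ge\Theta+\alpha\log L-L\ep+o(1)$. Integrating Lemma~\ref{lem:shape} against $\mu$ gives $J\le1-2\ep+8\ep^{5/4}$. The terms $L\ep$ cancel, and we obtain $L/2\ge\Theta+\alpha\log L+o(1)$.
\end{proof}

At the uniqueness threshold the background contributes to the constant term. Its weight relative to the cluster is $R/U$ to leading order, where
\[
 R:=U^{\alpha+1}e^{\Theta-U}.
\]

\begin{prop}[The uniqueness threshold]\label{prop:Ku}
For all sufficiently large $\beta$ we have $L_u=L_s$, and this value is $\Theta+(\alpha+1)(\log\Theta+1)+o(1)$.
\end{prop}

\begin{proof}
\emph{Step 1: common estimates.} Suppose that
\begin{equation}\label{eq:regime}
 L=\Theta+O(\log\Theta),\qquad L\ep=O(\log\Theta).
\end{equation}
All errors below are uniform under these bounds. By \eqref{eq:laplace},
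\begin{equation}\label{eq:moments}
 \int e^{Ug_0}=(1+o(1))\Bigl(1+\frac UR\Bigr),\qquad
 \int he^{Ug_0}=(1+o(1))\Bigl(1+\frac\alpha R\Bigr).
\end{equation}
Lemma~\ref{lem:shape} gives $Ug_0\le u\le U-Ah$, where $A=(1-8\ep^{1/4})L\sim U$.

On $\{h\le\frac12\}$ we have $e^{-Ah}=(1+o(1))e^{-A}(e^{Ag_0}-1)$, and the same holds with $A/2$ in place of $A$. Also $h^2e^{-Ah}\le A^{-1}he^{-Ah/2}$. Hence \eqref{eq:laplace} yields
\begin{equation}\label{eq:core}
 \int_{h\le1/2}he^u\le\frac{\alpha+o(1)}R,\qquad \int_{h\le1/2}h^2e^u\le\frac C{UR} .
\end{equation}
On $\{h>\frac12\}$ we have $u\le2L/3$. Since $\int u=O(Le^{-\Theta})$,
\begin{equation}\label{eq:tail}
 \int_{h>1/2}e^u\le1+e^{2L/3}\int u=1+o(1).
\end{equation}

\emph{Step 2: upper bound for $L_s$.} Fix $b>\alpha+1$, and let $L=\Theta+(\alpha+1)\log\Theta+b$. For $\mu\in\A\cup\{\delta_e\}$ we may take $x_0=e$. If $L\ep\le b$, then \eqref{eq:regime} holds and $R\le1+o(1)$. By \eqref{eq:moments}--\eqref{eq:tail},
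\[
 L\int h\,\Phi_K(\mu)\le(1+o(1))(\alpha+R)\le b
\]
for large $\beta$. So every iterate of $\delta_e$ satisfies $L\ep\le b$, and $\bar q_K\ne1$. Thus
\[
 L_u\le L_s\le\Theta+(\alpha+1)(\log\Theta+1)+o(1).
\]

\emph{Step 3: lower bound for $L_u$.} Let $\mu=q$ be any nonuniform critical point with $L\le L_s$. By \eqref{eq:crude}, the bounds \eqref{eq:regime} hold. We have $u\ge Ug_0$ everywhere. On $\{h\le\ep\}$ we also have $u\le Ug_0+8L\ep^{5/4}=Ug_0+o(1)$. Therefore
\[
 0=\int(h-\ep)e^u\ge\int he^{Ug_0}-(1+o(1))\,\ep\int e^{Ug_0} .
\]
By \eqref{eq:moments} and $\ep\to0$, this gives $U\ep\ge(1-o(1))(R+\alpha)$. Now $L\ge U+U\ep$ and $U=\Theta+(\alpha+1)\log U-\log R$. Hence
\[
 L\ge\Theta+(\alpha+1)\log\Theta+\alpha+\bigl[(1-o(1))R-\log R\bigr]-o(1).
\]
The bracket is at least $1-o(1)$, which proves the lower bound.

\emph{Step 4: axial symmetry.} For $d=2$, Theorem~\ref{thm:comparison} already gives $L_u=L_s$. For $d\ge3$, it suffices by the same theorem to show that the critical point $q$ of Step 3 is axial.

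Let $X$ be an infinitesimal rotation fixing $x_0$, and let $w=Xu$. Differentiating the equation gives $w=L\int g(\cdot,y)w(y)q(y)\,d\sg(y)$. So the norm of $w$ in the reproducing kernel Hilbert space of $g$ satisfies
\[
 \norm w^2=L\int qw^2,\qquad \int w^2\le\norm w^2\int g_0 .
\]
Along a unit-speed geodesic, the functional $f\mapsto\partial_r^2f$ has squared norm
\[
 \partial_r^4e^{\beta(\cos r-1)}\big|_{r=0}=3\beta^2+\beta\le4\beta^2 .
\]
Both $X$ and $\nabla u$ vanish at $x_0$, so $w(x_0)=0$ and $\nabla w(x_0)=0$. Thus $|w|\le\beta r^2\norm w$ at distance $r$ from $x_0$. In particular, $|w|\le Ch\norm w$ on $\{h\le\frac12\}$.

By \eqref{eq:moments} and \eqref{eq:core}, $\int_{h\le1/2}h^2q\le CL^{-2}$. On $\{h>\frac12\}$ we have $q\le e^{2L/3}$. Combining these bounds,
\[
 \norm w^2\le C\bigl(L^{-1}+Le^{2L/3-\Theta}\bigr)\norm w^2 .
\]
For large $\beta$ this forces $w=0$. Hence $q$ is invariant under all rotations fixing $x_0$, and so it is axial.
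\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to collect the monotone iteration, the comparison principle and the two asymptotic analyses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:monotone} gives the convergence in \eqref{eq:Ks}, and Theorem~\ref{thm:comparison} gives \eqref{eq:main-comparison}. Suppose that $d=2$ or that $d$ is odd. If $\bar q_K=1$, every critical point is a probability density bounded by $1$, and so is uniform. If $\bar q_K\ne1$, then $\bar q_K$ is itself a nonuniform critical point. Thus $K_u=K_s$. For even $d$ and large $\beta$, the same equality is contained in Proposition~\ref{prop:Ku}. This proves (1).

Parts (2) and (3) are Propositions~\ref{prop:location} and~\ref{prop:tri}. Part (4) follows from Propositions~\ref{prop:Kc} and~\ref{prop:Ku}, since $K=\frac12\beta e^{-\beta}L$, $n=d-1$ and $\alpha+1=\frac{d+1}2$.
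\end{proof}

\end{document}
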